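\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A proof of resonant invasion speeds in a coupled\\ Fisher-KPP and Swift-Hohenberg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faye, Holzer and Scheel predicted that a quadratic term, however weak, can make an instability spread faster than its linear spreading speed, through a $2:1$ resonance in the leading edge. We prove this for a reaction-diffusion equation coupled in both directions to the Swift-Hohenberg equation, a system with no comparison principle. Under explicit conditions on the coupling, every localized disturbance with a nonzero Swift-Hohenberg component converges to a front moving at the resonant speed. The front lags by $\frac{2n+1}{2\gamma}\log t$, where $\gamma$ is its decay rate and $n$ is an integer that generically equals zero. Without those conditions the resonant speed is still a lower bound.
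\end{abstract}

\section{Introduction}

We consider invasion of the unstable state $u=v=0$ in the system
\begin{equation}\label{eq:main}
\begin{aligned}
u_t&=du_{xx}+\alpha u-u^3+a_1u^2+a_2uv+\beta v^2,\\
v_t&=-(1+\partial_x^2)^2v+\mu v-v^3+b_1uv+b_2v^2,
\end{aligned}\qquad x\in\R .
\end{equation}
Here $d,\alpha,\mu,\beta$ are positive and $a_1,a_2,b_1,b_2$ are real. The case $\beta<0$ reduces to this one under $u\mapsto-u$. Systems of this kind describe a homogeneous instability interacting with a pattern-forming one. They motivate the work of Faye, Holzer and Scheel \cite{FHS}, who proposed a criterion for invasion speeds based on quadratic resonances. Our goal is to prove that their criterion gives the speed of solutions of (\ref{eq:main}).

The linearization at zero is diagonal, so the linear spreading speed is the larger of the speeds of the two components in isolation. To describe these, let
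\[ \Lambda(r)=\mu+4r^2+8r^4 \]
be the largest growth rate of a linear Swift-Hohenberg mode that decays like $e^{-rx}$. The square of such a mode contains a non-oscillatory term with decay rate $2r$ and growth rate $2\Lambda(r)$. This term can resonate with a mode of the $u$ equation. We write $(d,\alpha,\mu)\in\mathcal R$ if there is an $\eta>0$ such that
\begin{equation}\label{eq:res}
d\gamma^2+\alpha=2\Lambda(\eta)\quad\text{and}\quad 2d\gamma<s<\Lambda'(\eta),
\qquad\text{where}\quad \gamma=2\eta,\quad s=\frac{\Lambda(\eta)}{\eta}.
\end{equation}
We call $s$ the \emph{resonant speed}. The set $\mathcal R$ is open, and on it $s$ strictly exceeds both linear speeds. The table gives an example, for which $\eta=1$.

\begin{center}\begin{tabular}{|c|c|c|}\hline
mechanism & speed & value at $(d,\alpha,\mu)=(\frac14,25,1)$\\ \hline
$u$ in isolation & $2\sqrt{d\alpha}$ & $5$\\ \hline
$v$ in isolation & $\min_{r>0}\Lambda(r)/r$ & $4.59$\\ \hline
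$2:1$ resonance & $s$ & $13$\\ \hline
\end{tabular}\end{center}

Since $s$ does not depend on $\beta$, the prediction is that the invasion speed jumps as soon as $\beta\neq0$. In \cite{FHS} the criterion was proved for a pair of amplitude equations with one-way coupling, using the comparison principle. Beyond that case it was supported by the linear instability of slower fronts and by simulations. The obstacle in (\ref{eq:main}) is that the front is driven by an exponentially small tail of $v$. This tail changes sign and is affected by $u$, so it cannot be bounded below by a sub-solution.

The closest other results concern second order equations with one-way coupling. Anomalous speeds caused by a linear coupling were noticed in \cite{WLL}. They were established for coupled Fisher-KPP equations by Holzer \cite{H}, and for couplings of the form $v^p$ by Faye and Peltier \cite{FP}. Front positions are known for related branching Brownian motions \cite{BM} and cascades \cite{S}. For the Swift-Hohenberg equation alone, the linear speed is an upper bound \cite{CE,ESS}. Selection theorems without comparison principles treat open classes of data under spectral assumptions on a pulled or pushed front \cite{AS,ACR}; see \cite{AHS} for a review. We know of no earlier proof of a resonant speed with a pattern-forming component or with two-way coupling.

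To state our results we need two positive constants,
\begin{equation}\label{eq:margins}
\mu_0=\max_{r>0}\,\big(sr-\Lambda(r)\big),\qquad
\alpha_0=\max_{\gamma\le r\le\gamma+\eta_0}\big(sr-dr^2-\alpha\big).
\end{equation}
By (\ref{eq:res}), the first maximum is attained at some $\eta_0\in(0,\eta)$ and the second at some $\gamma_1>\gamma$. In the example, $\mu_0\approx4.3$ and $\alpha_0\approx7.4$. Lemma~\ref{lem:bdd} provides a constant $K$ such that every solution eventually satisfies $|u|,|v|\le K$, and $K$ stays bounded as $b_1,b_2\to0$.

Let $F(u)=\alpha u+a_1u^2-u^3$ and let $u_+$ be its positive zero. If $a_1^2<3\alpha_0$ then $s^2>4d\sup_{u>0}F(u)/u$. In that case it is classical \cite{HR,AW} that $dU''+sU'+F(U)=0$ has a strictly decreasing solution from $u_+$ to $0$ with the weak decay rate $\gamma$. We normalize it by $e^{\gamma z}U(z)\to1$ as $z\to\infty$.

Initial data are \emph{admissible} if they are bounded, vanish for large $x$, and $v_0\not\equiv0$. No sign condition is imposed. A set of admissible data is \emph{generic} if it is dense in the uniform norm, and open among the data supported in any fixed half-line $(-\infty,x_0]$.

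\begin{thm}\label{thm:main}
Let $(d,\alpha,\mu)\in\mathcal R$, $\beta>0$ and $a_2\in\R$, and suppose that
\begin{equation}\label{eq:hyp}
a_1^2<3\alpha_0,\qquad K|b_1|+\tfrac14b_2^2<\mu_0 .
\end{equation}
For all admissible data there are an integer $n\ge0$ and $x_\infty\in\R$ such that, with
\[ \xi(t)=st-\frac{2n+1}{2\gamma}\log t+x_\infty, \]
we have for every $L>0$
\[ \lim_{t\to\infty}\ \sup_{x\ge\xi(t)-L}\Big(|u(t,x)-U(x-\xi(t))|+|v(t,x)|\Big)=0 . \]
In particular, the invasion point $X(t)=\sup\{x:u(t,x)\ge u_+/2\}$ satisfies $X(t)/t\to s$. For generic data $n=0$, and every $n\ge0$ occurs.
\end{thm}

The generic delay $\frac1{2\gamma}\log t$ has coefficient $1/2$ where a pulled front has $3/2$ \cite{B}. For the linear coupling studied in \cite{BM}, the anomalous front has no delay at all.

Hypothesis (\ref{eq:hyp}) rules out faster, pushed invasion. The lower bound on the speed does not need it.

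\begin{thm}\label{thm:lower}
Let $(d,\alpha,\mu)\in\mathcal R$ and $\beta>0$, and let $a_1,a_2,b_1,b_2$ be arbitrary. For all admissible data and all $c<s$,
\[ \limsup_{t\to\infty}\ \sup_{x\ge ct}\big(|u|+|v|\big)>0 . \]
\end{thm}

One quadratic term is missing from (\ref{eq:main}), namely $u^2$ in the second equation. When it is present we do not obtain the exact speed, but we obtain its limit for weak coupling.

\begin{thm}\label{thm:full}
Add a term $b_0u^2$ to the second equation of (\ref{eq:main}). Let $(d,\alpha,\mu)\in\mathcal R$, $\beta>0$ and $\e>0$. If $a_1,a_2,b_0,b_1,b_2$ are sufficiently small, then for all admissible data $(u,v)\to0$ uniformly on $x\ge(s+\e)t$. Moreover, for a generic subset of the admissible data with $u_0\ge0$,
\[ \liminf_{t\to\infty}\ \sup_{x\ge(s-\e)t}u>0 . \]
\end{thm}

The main idea comes from \cite{H}. One follows the tail of $v$ far ahead of the front, along the ray given by its group velocity, and uses it as a source in the linearized $u$ equation. The response is then matched to a weakly decaying front. In \cite{H} the tail is controlled by a positive sub-solution. We replace that step by showing that the tail is described by a holomorphic amplitude $A(\nu)$, which cannot vanish identically. The integer $n$ is the order of its zero at the resonant mode. A similar Laplace transform of the nonlinear term is used for the Fisher-KPP equation in \cite{BBD}, and the weighted energy estimate for $v$ goes back to \cite{CE,ESS}.

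Section~\ref{sec:prelim} contains the upper bounds and the analysis of the two leading edges. The theorems are proved in section~\ref{sec:proof}, and section~\ref{sec:disc} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We fix notation in section~\ref{sec:linear} and derive upper bounds in section~\ref{sec:upper}. Sections~\ref{sec:v} and~\ref{sec:u} describe the leading edges of $v$ and $u$. Throughout, $(d,\alpha,\mu)\in\mathcal R$ and the data are admissible. The positive constants $C$ and $\kappa$ may depend on the solution and may change from line to line.

\subsection{Linear and resonant speeds}\label{sec:linear}

Modes $e^{\lambda t-\nu x}$ of the linearized equations have $\lambda=\lambda_u(\nu)=d\nu^2+\alpha$ or $\lambda=\lambda_v(\nu)=\mu-(1+\nu^2)^2$. Expanding, we find
\begin{equation}\label{eq:disp}
\Re\lambda_v(r+ik)=\Lambda(r)-(k^2-1-3r^2)^2 .
\end{equation}
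The fastest growing $v$ modes with decay rate $\eta$ are therefore $\nu_*=\eta+ik_*$ and $\bar\nu_*$, where $k_*^2=1+3\eta^2$. Their group velocity is $\lambda_v'(\nu_*)=\Lambda'(\eta)$. The equation in (\ref{eq:res}) is the resonance condition of \cite{FHS},
\[ \gamma=\nu_*+\bar\nu_*,\qquad \lambda_u(\gamma)=\lambda_v(\nu_*)+\lambda_v(\bar\nu_*)=s\gamma . \]
The inequalities in (\ref{eq:res}) play the role of the pinching condition. They select the root
\[ \eta^2=\tfrac18\Big(d-2+\sqrt{(d-2)^2+4(\alpha-2\mu)}\Big), \]
and they are equivalent to $4d\eta^2<\alpha$ and $\mu<4\eta^2+24\eta^4$.

From now on we regard $u$ and $v$ as functions of $t$ and $y=x-st$. Set
\[ \sigma_u=s-2d\gamma>0,\qquad \sigma_v=\Lambda'(\eta)-s>0,\qquad \sigma=\sigma_u+\sigma_v,\qquad \chi=\sigma_u/\sigma . \]
In this frame the resonant $v$ modes travel to the right with speed $\sigma_v$, and the $u$ mode travels to the left with speed $\sigma_u$. The signal that reaches $y=0$ at time $t$ is thus passed from $v$ to $u$ near time $\chi t$.

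\paragraph{The $v$ component.} Write
\[ \ell(\nu)=\lambda_v(\nu)-s\nu,\qquad m(r)=\Lambda(r)-sr,\qquad G=b_1u+b_2v-v^2,\qquad g=Gv . \]
The function $m$ is strictly convex, with $m(\eta)=0$, $m'(\eta)=\sigma_v$ and $m(\eta_0)=-\mu_0$. For $\Re\nu>0$ let $\hat v(t,\nu)=\int e^{\nu y}v(t,y)\,dy$. Then
\begin{equation}\label{eq:duhamel}
\hat v(t,\nu)=e^{\ell(\nu)t}\hat v_0(\nu)+\int_0^te^{\ell(\nu)(t-\tau)}\hat g(\tau,\nu)\,d\tau .
\end{equation}

\paragraph{The $u$ component.} Let $\phi\ge0$ solve
\[ \phi_t=d\phi_{yy}+s\phi_y+\alpha\phi+\beta v^2,\qquad \phi(0,\cdot)=0, \]
and set $w=e^{\eta y}v$ and $\Psi=e^{\gamma y}\phi$. Since $d\gamma^2-s\gamma+\alpha=0$, we have $\Psi_t=d\Psi_{yy}+\sigma_u\Psi_y+\beta w^2$. With $H$ the kernel of $e^{td\partial_y^2}$, this gives
\begin{equation}\label{eq:Psi}
\Psi(t,y)=\beta\int_0^t\!\!\int H\big(t-\tau,\,y+\sigma_u(t-\tau)-y'\big)\,w(\tau,y')^2\,dy'\,d\tau .
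\end{equation}
Finally, put $\theta=\gamma_1/\gamma$. Note that $1<\theta<3/2$.

\subsection{Upper bounds}\label{sec:upper}

\begin{lem}\label{lem:bdd}
Solutions of (\ref{eq:main}) with bounded data, with or without the term $b_0u^2$, are global and bounded. There are $K$ and $T$ such that $|u|,|v|\le K$ for $t\ge T$. The constant $K$ is independent of the data, while $T$ and the global bound depend on the data only through their uniform norm. All three are locally uniform in the $a_j$ and $b_j$. For small $t>0$ the function $v(t,\cdot)$ is real analytic.
\end{lem}

\begin{proof}
Work in the original frame and let $\varrho=\operatorname{sech}(x-x_0)$, whose derivatives are bounded by multiples of $\varrho$. Integrating by parts and using the terms $-u^3$ and $-v^3$, we obtain
\[ \frac{d}{dt}\int\varrho\,(u^2+v^2)\le C-\int\varrho\,(u^2+v^2), \]
with $C$ independent of $x_0$ and of the data. So the uniformly local $L^2$ norm is bounded, and eventually it is bounded independently of the data.

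For $\tau\le1$, both linear semigroups map uniformly local $L^1$ into $L^\infty$ with norm at most $C\tau^{-1/2}$. Put $Y(\tau)=\|(u,v)(t+\tau)\|_\infty$. The nonlinear terms are bounded in uniformly local $L^1$ by $C(1+Y)$, so
\[ Y(\tau)\le C\tau^{-1/2}+C\int_0^\tau(\tau-\tau')^{-1/2}\big(1+Y(\tau')\big)\,d\tau' . \]
The singular Gronwall inequality gives $Y(\tau)\le C\tau^{-1/2}$. Together with local existence in $L^\infty$, this proves the bounds.

For analyticity we use the parameter trick of \cite{An}. For real $\zeta$, the pair $(u,v)(t,x+\zeta t)$ solves the system with $\zeta\partial_x$ added to both equations. The corresponding kernels are holomorphic in $\zeta$ and bounded in $L^1$ for complex $|\zeta|<1$ and $t\le1$. For small $t$ the Picard iterates converge uniformly in $\zeta$, so the limit is holomorphic in $\zeta$.
\end{proof}

Since $G$ is bounded, Duhamel's formula shows that for each $r>0$ the functions $e^{ry}v$ and $e^{ry}u$ are bounded in $L^2\cap L^\infty$ on bounded time intervals. By Plancherel's theorem and (\ref{eq:disp}),
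\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|e^{ry}v\|_2^2\le m(r)\|e^{ry}v\|_2^2+\int G\,e^{2ry}v^2\,dy .
\end{equation}
The linear semigroup maps $L^2$ to $L^\infty$ with norm at most $C\tau^{-1/8}$ for $\tau\le1$. Hence
\begin{equation}\label{eq:smooth}
\|e^{ry}v(t)\|_\infty\le C_r\|e^{ry}v(t-1)\|_2\qquad (t\ge1).
\end{equation}

In the rest of section~\ref{sec:prelim} we assume one of the following.
\begin{itemize}
\item[(A)] Hypothesis (\ref{eq:hyp}) holds.
\item[(B)] For some $\e>0$, $\ \sup_{y\ge-\e t}(|u|+|v|)\to0$ as $t\to\infty$.
\end{itemize}
Case (B) will lead to a contradiction in the proof of Theorem~\ref{thm:lower}.

\begin{lem}\label{lem:decay}
We have
\begin{equation}\label{eq:vdecay}
\|e^{\eta_0y}v(t)\|_{2}+\|e^{\eta_0y}v(t)\|_{\infty}\le Ce^{-\kappa t},
\end{equation}
and the difference $p=u-\phi$ satisfies
\begin{equation}\label{eq:p}
e^{\gamma_1y}|p(t,y)|\le Ce^{-\kappa t}+C\int_0^t\!\!\int e^{-\kappa\tau}H\big(\tau,\,y+(s-2d\gamma_1)\tau-y'\big)\Psi(t-\tau,y')^\theta\,dy'\,d\tau .
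\end{equation}
\end{lem}

\begin{proof}
Apply (\ref{eq:energy}) with $r=\eta_0$. In case (A), $G\le K|b_1|+b_2^2/4<\mu_0$ for $t\ge T$. In case (B), $G\le\mu_0/2$ on $y\ge-\e t$ for large $t$, and the region $y<-\e t$ contributes at most $Ce^{-2\eta_0\e t}$. In both cases (\ref{eq:vdecay}) follows, using (\ref{eq:smooth}).

Let $N(u)=a_1u^2-u^3$, so that $p_t=dp_{yy}+sp_y+\alpha p+N(u)+a_2uv$. We claim that for some $\alpha_1<\alpha_0$,
\begin{equation}\label{eq:claim}
\big(N(u)+a_2uv\big)\sgn p\le\alpha_1|p|+C\phi^\theta+Ce^{-\kappa t-\gamma_1y}.
\end{equation}
Since $u$ is bounded and $|u|\le2\max\{|p|,\phi\}$, we have $|u|^\theta\le C|p|+C\phi^\theta$. By Young's inequality, for any $\delta>0$,
\[ |a_2uv|\le\delta|u|^\theta+C_\delta|v|^{\theta/(\theta-1)} . \]
Here $\theta/(\theta-1)=\gamma_1/(\gamma_1-\gamma)\ge\gamma_1/\eta_0$. As $v$ is bounded, (\ref{eq:vdecay}) shows that the last term is at most $Ce^{-\kappa t-\gamma_1y}$. It remains to treat $N(u)$.

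In case (A) we use $N'\le a_1^2/3<\alpha_0$. Where $\phi\le1$,
\[ N(u)\sgn p\le\tfrac13a_1^2|p|+|N(\phi)|\le\tfrac13a_1^2|p|+C\phi^\theta . \]
Where $\phi>1$, simply $|N(u)|\le C\le C\phi^\theta$.

In case (B) there is $t_0$ such that $|N(u)|\le\delta|u|^\theta$ for $t\ge t_0$ and $y\ge-\e t$. If $t<t_0$ or $y<-\e t$, then $|N(u)|\le Ce^{-\kappa t-\gamma_1y}$. Choosing $\delta$ small proves (\ref{eq:claim}) in both cases.

By Kato's inequality and (\ref{eq:claim}), the function $P=e^{\gamma_1y}|p|$ satisfies, in the weak sense,
\[ P_t\le dP_{yy}+(s-2d\gamma_1)P_y-(\alpha_0-\alpha_1)P+C\Psi^\theta+Ce^{-\kappa t}. \]
It is bounded on bounded time intervals, so the scalar comparison principle gives (\ref{eq:p}).
\end{proof}

The next lemma shows that the feedback of $u$ on $v$ cannot amplify the resonant modes indefinitely.

\begin{lem}\label{lem:closure}
There is $\kappa_0>0$ such that
\begin{gather}
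\|w(t)\|_2+\|w(t)\|_\infty\le C,\qquad \Psi\le C\sqrt t,\qquad |u|\le C(1+\sqrt t)\,e^{-\gamma y},\label{eq:upper}\\
|G|\le C(1+t)^{1/4}\min\{1,e^{-\eta y}\},\qquad |g|\le Ce^{-\kappa_0t-\eta_0y}\min\{1,e^{-\eta y}\}.\label{eq:g}
\end{gather}
In case (A), $\kappa_0$ is independent of the data, and $C$ depends on the data only through a bound for
\begin{equation}\label{eq:norm}
\|(1+e^{\gamma_1x})u_0\|_\infty+\|(1+e^{\eta x})v_0\|_\infty+\|e^{\eta x}v_0\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\Psi\le R$ up to time $t$, where $R\ge1$. Then (\ref{eq:p}) gives $|u|\le Re^{-\gamma y}+C(Re^{-\gamma y})^\theta$. Since $u$ is bounded,
\begin{equation}\label{eq:uR}
|u(t,y)|\le CRe^{-\gamma y}.
\end{equation}
Let $Q(t)=\sup_{\tau\le t}\|w(\tau)\|_2^2$. By (\ref{eq:Psi}) we may take $R=1+C\sqrt t\,Q(t)$. By (\ref{eq:energy}) with $r=\eta$,
\[ \frac d{dt}\|w\|_2^2\le C\int(|u|+|v|)\,w^2\,dy . \]
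The integral over $y<0$ is at most $C\|e^{\eta_0y}v\|_2^2$. On $y>0$ we have $|u|w^2\le CRv^2\le CRe^{2\eta_0y}v^2$ and $|v|\le Ce^{-\kappa t}$. Using (\ref{eq:vdecay}), we arrive at
\[ \frac d{dt}\|w\|_2^2\le Ce^{-\kappa t}(1+\sqrt t)\big(1+Q(t)\big). \]
Gronwall's inequality shows that $Q$ is bounded, and (\ref{eq:upper}) follows. Now (\ref{eq:g}) follows from $|G|\le C(|u|^{1/2}+|v|)$ and (\ref{eq:vdecay}). In case (A) the data entered the estimates only through (\ref{eq:norm}).
\end{proof}

\subsection{The leading edge of the $v$ component}\label{sec:v}

By (\ref{eq:g}), $e^{ry}g$ is $O(e^{-\kappa_0t})$ in $L^1\cap L^2$, uniformly for $r$ near $\eta$. Let
\[ \B=\{r+ik:\ |r-\eta|<h_0,\ |k-k_*|<q_0\}. \]
By (\ref{eq:disp}) we can choose $q_0<k_*$, and then $h_0$, so small that $\Re\ell>-\kappa_0/2$ on $\B$. We can also arrange that $\Re\ell$ is bounded above by a negative constant on the part of the strip $|r-\eta|<h_0$ outside $\B$ and its conjugate $\B^*$. The \emph{amplitude}
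\begin{equation}\label{eq:A}
A(\nu)=\hat v_0(\nu)+\int_0^\infty e^{-\ell(\nu)\tau}\hat g(\tau,\nu)\,d\tau
\end{equation}
is then bounded and holomorphic on $\B\cup\B^*$, with $A(\bar\nu)=\overline{A(\nu)}$.

On $\B\cup\B^*$, formula (\ref{eq:duhamel}) reads $\hat v=Ae^{\ell t}-\int_t^\infty e^{\ell(t-\tau)}\hat g\,d\tau$. On the rest of the strip we estimate (\ref{eq:duhamel}) directly in $L^2(dk)$. We obtain, uniformly for $|r-\eta|<h_0$,
\begin{equation}\label{eq:expand}
\big\|\hat v(t,r+i\,\cdot)-\big(Ae^{\ell t}\mathbf 1_{\B\cup\B^*}\big)(r+i\,\cdot)\big\|_2\le Ce^{-\kappa t}.
\end{equation}

We must exclude the possibility that the nonlinear term in (\ref{eq:A}) cancels the initial data. To do so we carry estimates across the curve $\Re\ell=0$, using an elementary version of a theorem of Levinson \cite{L}.

\begin{lem}\label{lem:lev}
Fix $\rho>0$. Let $f$ be holomorphic near the disc $|\nu-\nu_0|\le\rho$, with $|f|\,|\Re\ell|\le B$ on its boundary. Then $|f(\nu_0)|\le CB(1+|\nu_0|)^{-3}$, where $C$ does not depend on $f$, $B$ or $\nu_0$.
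\end{lem}

\begin{proof}
Write $\Re\ell(\nu_0+\rho e^{i\vartheta})=\sum_{|j|\le4}c_je^{ij\vartheta}$, and let $\mathsf M$ be the geometric mean of its modulus over $\vartheta$. Since $\log|f|$ is subharmonic, $|f(\nu_0)|\le B/\mathsf M$. Mahler's inequality \cite{M} states that the coefficients of a polynomial of degree at most $N$ are bounded by $2^N$ times its geometric mean on the unit circle. Thus $\mathsf M\ge2^{-8}\max|c_j|$. Now $c_4=-\rho^4/2$ and $c_1=\rho\,\ell'(\nu_0)/2$, and $\ell'$ is a cubic.
\end{proof}

\begin{lem}\label{lem:nonzero}
The amplitude $A$ does not vanish identically on $\B$.
\end{lem}

\begin{proof}
Suppose that it does. After a translation we may assume $v_0=0$ for $x>0$. By (\ref{eq:expand}), $\|w\|_2$ decays exponentially, so $\Psi$ is bounded. Then (\ref{eq:uR}) and (\ref{eq:upper}) give
\begin{equation}\label{eq:Gflat}
|G|\le C\min\{1,e^{-\eta y}\}\qquad\text{for all } t.
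\end{equation}

We first locate the growing modes. We have $m\le0$ on $[\eta_0,\eta]$. For $r>\eta$ we have $sr>\Lambda(\eta)>\mu$, and hence $0<m(r)<(1+3r^2)^2$. By (\ref{eq:disp}), the set where $\Re\nu\ge\eta_0$ and $\Re\ell>0$ consists of
\[ \Omega=\big\{r+ik:\ r>\eta,\ k>0,\ |k^2-1-3r^2|<\sqrt{m(r)}\big\} \]
and its conjugate. For every $R>\eta$, the set $\Omega\cap\{\Re\nu<R\}$ is connected and meets $\B$.

Define
\[ M(r)=\sup_{t\ge0}\int_t^{t+1}\|e^{ry}v(\tau)\|_\infty\,d\tau . \]
By (\ref{eq:upper}), $M(\eta)<\infty$. Suppose that $M(r)<\infty$ for some $r\ge\eta$. In the remainder of the proof, $C$ is independent of $r$.

Let $\eta_0\le\Re\nu<r+\eta/2$. Splitting the integral defining $\hat g$ at $y=0$ and using (\ref{eq:Gflat}), we find
\[ |\hat v_0(\nu)|+\sup_{t\ge0}\int_t^{t+1}|\hat g(\tau,\nu)|\,d\tau\le B:=C\big(1+M(r)\big). \]
So (\ref{eq:A}) defines a holomorphic function on $\Omega\cap\{\Re\nu<r+\eta/2\}$. It vanishes there by connectedness, and it vanishes on the conjugate set because $v$ is real. Consequently
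\[ \hat v(t,\nu)=-\int_t^\infty e^{\ell(\nu)(t-\tau)}\hat g(\tau,\nu)\,d\tau\qquad\text{if }\Re\ell(\nu)>0 . \]
If $\Re\ell(\nu)<0$ we use (\ref{eq:duhamel}) instead. In either case,
\[ |\Re\ell(\nu)|\int_t^{t+1}|\hat v(\tau,\nu)|\,d\tau\le B\qquad\text{for all }t\ge0 . \]

Now let $\Re\nu_0=r'\in[\eta,r+\eta/4]$. Apply Lemma~\ref{lem:lev} with $\rho=(\eta-\eta_0)/4$ to
\[ f(\nu)=\int_t^{t+1}\psi(\tau)\hat v(\tau,\nu)\,d\tau, \]
where $|\psi|=1$ is chosen so that $\psi\,\hat v(\cdot,\nu_0)\ge0$. This gives $\int_t^{t+1}|\hat v(\tau,\nu_0)|\,d\tau\le CB(1+|\nu_0|)^{-3}$. Fourier inversion on the line $\Re\nu=r'$ yields
\[ M(r')\le \frac{C}{r'^2}\big(1+M(r)\big),\qquad \eta\le r'\le r+\eta/4 . \]
By iteration, $M(r)$ is finite for every $r\ge\eta$. Taking $r'=r$, we conclude that $M(r)\le1$ for all large $r$. Hence $v=0$ for $y>0$. By analyticity $v(t,\cdot)\equiv0$ for small $t>0$, and so $v_0\equiv0$. This is a contradiction.
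\end{proof}

We may now define $n\ge0$ and $A_n\ne0$ by
\[ A(\nu)=A_n(\nu-\nu_*)^n+O(|\nu-\nu_*|^{n+1}). \]
The next lemma shows that $w^2$ is concentrated along the group velocity ray $y=\sigma_vt$. It takes the place of the wedge constructed in \cite{H}.

\begin{lem}\label{lem:packet}
Express the measure $\tau^{n+1/2}w(\tau,y)^2dy$ in the variable $Y=(y-\sigma_v\tau)/\sqrt\tau$. As $\tau\to\infty$ it converges, against bounded continuous functions, to a measure $\mathfrak m$ of total mass
\[ \mathcal M=\frac{|A_n|^2\,\Gamma(n+\frac12)}{\pi\,(8k_*^2)^{n+1/2}} . \]
Moreover, for large $t$ and $0\le\tau\le t$,
\begin{equation}\label{eq:moment}
\int e^{2|y-\sigma_v\tau|/\sqrt t}\,w(\tau,y)^2\,dy\le C(1+\tau)^{-n-1/2}.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:disp}) we have
\[ \ell(\nu_*+iq)=i\omega+i\sigma_vq-Dq^2+O(q^3),\qquad \omega\in\R,\quad \Re D=4k_*^2, \]
and $\Re\ell(\nu_*+iq)\le-k_*^2q^2$ for $|q|<q_0$. Use (\ref{eq:expand}) with $r=\eta$ and rescale $q$ by $\sqrt\tau$. Plancherel's theorem and dominated convergence give
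\[ \tau^{(n+1)/2}w=2\Re\big[e^{i(\omega\tau-k_*y)}\varphi(Y)\big]+o(1)\ \text{ in }L^2(dY),\qquad
\varphi(Y)=\frac{A_n}{2\pi}\int(iq)^ne^{-Dq^2-iqY}dq . \]
On squaring, the terms containing $e^{\pm2ik_*\sqrt\tau Y}$ tend weakly to zero by the Riemann-Lebesgue lemma. Thus $\mathfrak m=2|\varphi|^2dY$, whose mass is $\pi^{-1}|A_n|^2\int q^{2n}e^{-8k_*^2q^2}dq=\mathcal M$.

For (\ref{eq:moment}) take $r=\eta+h$ with $h=\pm t^{-1/2}$. On $\B$ we have $|A(\nu)|\le C|\nu-\nu_*|^n$. The maximum of $\Re\ell(r+ik)$ over $k>0$ is attained within $O(h)$ of $k_*$. So (\ref{eq:disp}) and (\ref{eq:expand}) give
\[ \int e^{2hy}w^2\,dy\le Ce^{2m(\eta+h)\tau}\big(|h|+(1+\tau)^{-1/2}\big)^{2n}(1+\tau)^{-1/2}+Ce^{-2\kappa\tau}. \]
Since $m(\eta+h)=\sigma_vh+O(h^2)$ and $h^2\tau\le1$, the claim follows on multiplying by $e^{-2h\sigma_v\tau}$.
\end{proof}

\subsection{The leading edge of the $u$ component}\label{sec:u}

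Set
\[ Z(t)=Z_0\,t^{-n-1/2},\qquad Z_0=\frac{\beta\mathcal M}{\sigma\,\chi^{\,n+1/2}}>0 . \]

\begin{lem}\label{lem:tail}
As $t\to\infty$, uniformly for $|y|\le t^{1/4}$,
\begin{equation}\label{eq:tail}
u(t,y)=(1+o(1))\,Z(t)e^{-\gamma y}+O\big(Z(t)^\theta e^{-\gamma_1y}\big).
\end{equation}
\end{lem}

\begin{proof}
We first show that $\Psi(t,y)=(1+o(1))Z(t)$ uniformly for $|y|\le t^{1/3}$. Let $I(\tau)$ be the inner integral in (\ref{eq:Psi}). The spatial argument of $H$ there is
\[ z=y-\sigma(\tau-\chi t)-(y'-\sigma_v\tau). \]
Since $H(t-\tau,z)\le C(t-\tau)^{-1/2}e^{-2|z|/\sqrt t}$, estimate (\ref{eq:moment}) implies
\[ I(\tau)\le C(t-\tau)^{-1/2}(1+\tau)^{-n-1/2}e^{-2\sigma|\tau-\chi t|/\sqrt t}. \]
The times with $|\tau-\chi t|\ge\frac12\min\{\chi,1-\chi\}\,t$ therefore contribute $O(e^{-\kappa\sqrt t})$. For the remaining times put $\tau=\chi t+\varsigma\sqrt t$. Then $t^{n+1}I\le Ce^{-2\sigma|\varsigma|}$. For fixed $\varsigma$, Lemma~\ref{lem:packet} and $y/\sqrt t\to0$ give
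\[ t^{n+1}I\ \longrightarrow\ \chi^{-n-1/2}\int H\big(1-\chi,\,-\sigma\varsigma-\sqrt\chi\,Y\big)\,d\mathfrak m(Y). \]
The integral of this limit over $\varsigma\in\R$ is $\chi^{-n-1/2}\mathcal M/\sigma$. Dominated convergence gives $t^{n+1/2}\Psi\to Z_0$, as claimed.

Now let $|y|\le t^{1/4}$ in (\ref{eq:p}). Where $\tau\le t^{1/4}$ and $|y'|\le\frac12t^{1/3}$, we have $\Psi(t-\tau,y')\le2Z(t)$ for large $t$. On the rest of the domain of integration we use $\Psi\le C\sqrt t$, and the kernel has total mass $O(e^{-\kappa t^{1/4}})$ there. Hence $e^{\gamma_1y}|p|\le CZ(t)^\theta$. Since $u=\phi+p$, this proves (\ref{eq:tail}).
\end{proof}

\section{Selection of the resonant speed -- the proofs of Theorems~\ref{thm:main}--\ref{thm:full}}\label{sec:proof}

Let $\zeta(t)=\gamma^{-1}\log Z(t)$ and $x_\infty=\gamma^{-1}\log Z_0$, so that $\xi(t)=st+\zeta(t)$. In the variable $z=y-\zeta(t)$, estimate (\ref{eq:tail}) reads
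\begin{equation}\label{eq:tailz}
u=(1+o(1))e^{-\gamma z}+O(e^{-\gamma_1z}),\qquad |y|\le t^{1/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We are in case (A).

\emph{Convergence.} By (\ref{eq:vdecay}), $v\to0$ uniformly on $z\ge-L$. Take any sequence $t_j\to\infty$. By parabolic estimates, a subsequence of $u(t_j+t,\zeta(t_j)+z)$ converges locally uniformly to a bounded entire solution $u_\infty$ of
\[ u_t=du_{zz}+su_z+F(u). \]
Since $\zeta(t_j+t)-\zeta(t_j)\to0$, estimate (\ref{eq:tailz}) gives $|u_\infty-e^{-\gamma z}|\le Ce^{-\gamma_1z}$ on $\R^2$. The front $U$ satisfies the same estimate, because $\gamma_1$ is smaller than both $2\gamma$ and the second root of $dr^2-sr+\alpha$.

Thus $e^{\gamma_1z}(u_\infty-U)$ is a bounded entire solution of a linear parabolic equation. As $F'\le\alpha+a_1^2/3$, the zeroth order coefficient of this equation is at most $a_1^2/3-\alpha_0<0$. The maximum principle gives $u_\infty=U$. Hence $u(t,\zeta(t)+z)\to U(z)$ locally uniformly. The convergence is uniform on $z\ge-L$, by (\ref{eq:tailz}) for $y\le t^{1/4}$ and by (\ref{eq:upper}) for $y\ge t^{1/4}$.

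\emph{Generic data.} Suppose that a sequence of admissible data converges uniformly and is bounded in the norm (\ref{eq:norm}). The solutions then converge uniformly on bounded time intervals. By (\ref{eq:g}) and dominated convergence, $A-\hat v_0$ converges uniformly on $\B$. So the condition $A(\nu_*)\neq0$, which means $n=0$, is open among data supported in a fixed half-line.

For density, choose a real $\psi\in C_c^\infty$ with $\hat\psi(\nu_*)=1$. Replace $v_0$ by $v_0+e^{-\eta L}\psi(x-L)$, where $L\to\infty$ through multiples of $2\pi/k_*$. These data converge uniformly to the original ones and are bounded in (\ref{eq:norm}). Their amplitudes at $\nu_*$ tend to $A(\nu_*)+1$, which is nonzero if $A(\nu_*)=0$.

\emph{Every $n$ occurs.} Let $n\ge1$ and let $\mathbf z=(z_0,\dots,z_{n-1})$ range over the closed unit ball of $\mathbb C^n$. The functions $x^je^{\eta x}\cos k_*x$ and $x^je^{\eta x}\sin k_*x$ are linearly independent on $[-1,0]$. So there are real bounded functions $\psi_{\mathbf z}$ supported in $[-1,0]$, affine in the real and imaginary parts of $\mathbf z$, with
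\[ \hat\psi_{\mathbf z}^{(j)}(\nu_*)=z_j\quad(j<n),\qquad \hat\psi_{\mathbf z}^{(n)}(\nu_*)=1 . \]
Take $u_0=0$ and $v_0=\delta\psi_{\mathbf z}$. Given $G$, the equation for $v$ is linear, so the constant in (\ref{eq:vdecay}) is $O(\delta)$. Also $G\to0$ uniformly on bounded time intervals as $\delta\to0$. By the first bound in (\ref{eq:g}), $\delta^{-1}A\to\hat\psi_{\mathbf z}$ uniformly on $\B$ and in $\mathbf z$.

For small $\delta$, the continuous map $\mathbf z\mapsto\mathbf z-\delta^{-1}\big(A^{(j)}(\nu_*)\big)_{j<n}$ therefore sends the ball into itself. At a fixed point, which exists by Brouwer's theorem, $A$ vanishes at $\nu_*$ to order exactly $n$.
\end{proof}

\begin{remark}
The second inequality in (\ref{eq:hyp}) served only to ensure that $\sup_xG$ eventually stays below $\mu_0$ by a fixed margin. If $u_0\ge0$, then $u\ge0$. In that case the convergence statement holds for every $b_1\le0$, however large $|b_1|$ is, provided that $a_1^2<3\alpha_0$ and $b_2^2<4\mu_0$.
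\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the conclusion fails for some $c<s$, we are in case (B) with $\e=s-c$, and (\ref{eq:tailz}) holds. Fix $z$ so large that the first term in (\ref{eq:tailz}) dominates the second. Then $u(t,\zeta(t)+z)$ stays above a positive constant for large $t$. Since $\zeta(t)=O(\log t)$, this contradicts (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $b\le1$ bound the moduli of $a_1,a_2,b_0,b_1,b_2$. Fix a small $h>0$ and put $r_j=\eta+jh$ for $j=1,2$. The function $\Lambda(r)/r$ is increasing near $\eta$, so we can choose $s'$ with
\[ s<\Lambda(r_1)/r_1<s'<\Lambda(r_2)/r_2 . \]
For small $h$ we have $s'<s+\e$ and $d(2r_1)^2-2r_1s'+\alpha<0$. In this proof $y$, $\ell$ and $m$ are defined with $s'$ in place of $s$, and $g=Gv+b_0u^2$.

\emph{Upper bound.} Let $Q=\|e^{r_1y}v\|_2$ and $P=\|e^{2r_1y}u\|_\infty$. These are bounded on bounded time intervals by Duhamel's formula. For $t\ge T$, both $G$ and $a_1u+a_2v-u^2$ are at most $2Kb$. Also $|u|\le\min\{K,Pe^{-2r_1y}\}$, which gives $\|e^{r_1y}u^2\|_2\le CP^{1/2}$. For small $b$, the energy estimate for $v$ and the comparison principle for $|u|$ yield
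\[ Q'\le-\kappa Q+CbP^{1/2},\qquad P(t)\le P(T)+C\int_T^t\frac{e^{-\kappa(t-\tau)}}{\sqrt{t-\tau}}\,Q(\tau)^2\,d\tau . \]
Here $C$ and $\kappa$ are independent of $b$ and of the data. It follows that
\[ \sup_{[T,t]}Q\le Q(T)+Cb\Big(P(T)^{1/2}+\sup_{[T,t]}Q\Big). \]
So $Q$ and $P$ are bounded once $b$ is small. Smoothing gives $|v|\le Ce^{-r_1y}$, and the first assertion follows.

\emph{The tail of $v$.} We now have $|g|\le C\min\{1,e^{-2r_1y}\}$, with $r_2<2r_1$ and $m(r_2)>0$. So (\ref{eq:A}) defines a holomorphic function near $\nu_2=r_2+i(1+3r_2^2)^{1/2}$, and $\hat v=Ae^{\ell t}+O(1)$ there. The condition $A(\nu_2)\ne0$ is generic, by the argument in the proof of Theorem~\ref{thm:main} with $\nu_2$ in place of $\nu_*$. Assume that it holds.

For $r$ near $r_2$, this expansion bounds $\|e^{ry}v\|_2$ below by a multiple of $t^{-1/4}e^{m(r)t}$, and (\ref{eq:duhamel}) bounds it above by $Ce^{m(r)t}$. In the original frame, $\|e^{rx}v(t)\|_2=e^{\Lambda(r)t+o(t)}$. By Chebyshev's inequality, the measure $e^{2r_2x}v^2dx$ is concentrated on $x=\Lambda'(r_2)t+o(t)$. Hence there are points $x_\tau=\Lambda'(r_2)\tau+o(\tau)$ such that, in the original frame,
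\[ \int_\tau^{\tau+1}\!\!\int_{x_\tau}^{x_\tau+1}v^2\,dx\,dt\ge e^{-J\tau-o(\tau)},\qquad J=2\big(r_2\Lambda'(r_2)-\Lambda(r_2)\big). \]
Since $u\ge0$ and $u_t\ge du_{xx}-Cu+\beta v^2$, it follows that $u(\tau+2,x)\ge e^{-J\tau-o(\tau)}$ for $|x-x_\tau|\le L$, for any fixed $L$.

\emph{A sub-solution for $u$.} Let $\delta>0$ be small and put $\lambda=\alpha-d\gamma^2-2\delta=\gamma\sigma_u-2\delta$. Choose $L$ with $d\pi^2/(4L^2)\le\delta$. For $t'\ge\tau+2$ and $z=x-x_\tau-2d\gamma(t'-\tau-2)\in[-L,L]$, define
\[ \underline u(t',x)=\min\big\{\delta_1,\ e^{-(J+\delta)\tau+\lambda(t'-\tau-2)}\big\}\,e^{-\gamma z}\cos\frac{\pi z}{2L}. \]
If $b$ and $\delta_1$ are small, then $F(\underline u)+a_2\underline uv\ge(\alpha-\delta)\underline u$ for $t'\ge T$. Thus $\underline u$ is a sub-solution of the scalar equation for $u$, with $v$ regarded as given. For large $\tau$ it lies below $u$ at time $\tau+2$, and hence afterwards.

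Take $\tau=\chi't$, where $0<\chi'<\chi$ and $\sigma(\chi-\chi')<\e/2$. Then $\sigma_u(1-\chi')>\sigma_v\chi'$. Since $J\to\gamma\sigma_v$ as $h\to0$, we have $\lambda(1-\chi')>(J+\delta)\chi'$ if $h$ and $\delta$ were chosen small. So for large $t$ we have $u\ge\delta_1$ at time $t$ at the point
\[ x=\big(\Lambda'(r_2)\chi'+2d\gamma(1-\chi')+o(1)\big)t . \]
The bracket is at least $s-\sigma(\chi-\chi')+o(1)$, which exceeds $s-\e$. The constants are chosen in the order $\chi'$, then $h$ and $\delta$, then $b$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have proved the resonance criterion of \cite{FHS} for (\ref{eq:main}) under the conditions (\ref{eq:hyp}), for all localized data with $v_0\not\equiv0$. The proof also explains the logarithmic delay. The source for $u$ is the square of a dispersing wave packet, whose total mass decays like $t^{-n-1/2}$. The mass of a linear source would be conserved.

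Our result is incomplete for the term $b_0u^2$. This term is absent when the system has the symmetry $v\mapsto-v$. When it is present, the front of $u$ generates $v$, and the decay estimate (\ref{eq:vdecay}) fails. Theorem~\ref{thm:full} shows that the speed still approaches $s$ for weak coupling. We have not shown that it equals $s$. That would seem to require a proof that the front does not oscillate at the frequency of the mode $\nu_*$.

When (\ref{eq:hyp}) fails, Theorem~\ref{thm:lower} gives only a lower bound along a sequence of times. We expect strong positive feedback to produce faster, pushed fronts, and we do not know the threshold. We have also said nothing about the pattern that forms behind the front of $u$.

Finally, the analysis of $v$ used no positivity, but the analysis of $u$ used the scalar maximum principle and the fact that the resonant decay rate $\gamma$ is real. Resonances that excite an oscillatory mode remain open. So do resonances between modes of a single scalar equation, such as the neural field model simulated in \cite{FHS}.

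\end{document}
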